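\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gk}{{\rm G}_k}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Recovering a Galois extension from its specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1/k(U)$ and $E_2/k(T)$ be regular Galois extensions over a number field $k$, with arbitrary Galois groups. Assume that the branch points of $E_1$ are rational and that $E_2$ has enough branch points of a suitable kind. We prove that the specializations of $E_1$ are specializations of $E_2$ only if $E_1$ is a rational pullback of $E_2$. For such extensions this answers a question of D\`ebes, K\"onig, Legrand and Neftin, and shows that the set of specializations determines the extension. It also settles a rational form of Schinzel's problem for a class of families of curves of large genus. The proof combines prime values of linear forms, a pro-$\ell$ descent and Mochizuki's anabelian theorem.
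\end{abstract}

\maketitle

\section{Presentation}

Let $k$ be a number field. By Hilbert's irreducibility theorem, a non trivial $k$-regular Galois extension of $k(T)$ specializes to infinitely many Galois extensions of $k$ with the same group. To decide whether it is {\it parametric}, {\it i.e.} reaches all of them, one is led to compare the specializations of two extensions $E_1/k(U)$ and $E_2/k(T)$.

The main theorem of Legrand's paper \cite[theorem 4.2]{Leg15} gives two sufficient conditions for $E_1$ to have infinitely many specializations which $E_2$ misses. One concerns the arithmetic of the branch points, the other the inertia classes. In the opposite direction, $E_2$ reaches all but finitely many specializations of $E_1$ if $E_1$ is a {\it rational pullback} of $E_2$, that is, if it is obtained from $E_2$ by substituting a non constant $\varphi\in k(U)$ for $T$. This leaves two basic questions, raised in \cite{Deb18,DKLN21a}; see also \cite[\S1]{KL21}.

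\smallskip
\noindent - Is rational pullback the only reason for such an inclusion?

\noindent - Is an extension determined by its set of specializations?

\subsection{Main result}
Call an extension {\it split} if all its branch points are $k$-rational.

\begin{main}\label{A}
Let $E_1/k(U)$ be a split $k$-regular Galois extension of non trivial group $H$ and $E_2/k(T)$ a $k$-regular Galois extension of any group. Assume that one of the following conditions holds:

\noindent {\rm (H1)} for some prime $\ell$ such that $k$ contains the $\ell$-th roots of unity, $E_2$ has at least $27$ $k$-rational branch points with ramification index divisible by $\ell$,

\noindent {\rm (H2)} $k=\Q$ and $E_2$ has at least $43$ branch points with even ramification index.

\noindent Then the following two conditions are equivalent:

\noindent {\rm (1)} all but finitely many of the specializations of $E_1$ of group $H$ are specializations of $E_2$,

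\noindent {\rm (2)} $E_1$ is a rational pullback of $E_2$.
\end{main}

In particular, if $E_2$ is $H$-parametric, every split realization of $H$ is a pullback of $E_2$. The theorem puts no restriction on the groups, and it applies when $E_1$ and $E_2$ have the same branch points and the same inertia canonical invariant. Moreover, suppose that $E_2$ has group $G$ and more than $26\,\omega(|G|)$ branch points, where $\omega$ counts prime divisors. Then, for any $E_1$, the assumptions on the branch points hold over every large enough number field.

\subsection{Two consequences}

\begin{main}\label{B}
Let $E/k(T)$ and $E'/k(U)$ be split $k$-regular Galois extensions, with $E$ satisfying {\rm (H1)}. If they have the same specializations, up to finitely many, then $E'$ is obtained from $E$ by a M\"obius transformation of the variable.
\end{main}

Schinzel asked whether a one parameter family of affine curves whose fibres have rational points must have a point over $k(U)$ \cite[\S5.1]{Sch00}. His parameter runs over $\Z$. The variant where it runs over $k$ is essentially the ``working hypothesis'' of D\`ebes \cite{Deb18}. The answer to Schinzel's question is positive in genus $0$ and conditionally negative in genus $1$, and it is open in genus $\geq 2$; see \cite[\S1]{DKLN21b}. The quadratic case of theorem \ref{A} reads as follows.

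\begin{main}\label{C}
Let $f,g$ be non constant separable polynomials over $k$, with all roots of $f$ in $k$. Assume that $g$ has at least $27$ roots in $k$, or that $k=\Q$ and $\deg g\geq 43$. If $g(T)\,Y^2=f(u)$ has a solution in $k^2$ for all but finitely many $u\in k$, then $g(T)\,Y^2=f(U)$ has a solution in $k(U)^2$.
\end{main}

The constants $27$ and $43$ have not been optimized. We do not know how to remove the assumption that $E_1$ is split, or how to treat extensions $E_2$ with few branch points.

\subsection{Earlier work}
Previous unconditional results separate two specialization sets by a local obstruction \cite{Leg15,Koe17,KLN19}, or by Faltings' theorem applied to a quotient \cite{KL18}. Under the abc-conjecture, K\"onig and Legrand \cite{KL21} compare the sizes of the two sets. D\`ebes \cite{Deb18} passes from inclusions of specialization sets to pullbacks under his working hypothesis. Very recently, Barcau and \c{T}urca\c{s} \cite{BT26} proved that almost all quadratic twists of a hyperelliptic curve have only trivial points. This concerns the case $f=U$ of theorem \ref{C}, where there is no solution in $k(U)^2$ and the task is to exclude points. In general, points may exist on every fibre, and one has to construct the function $\varphi$ from them.

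\subsection{Method}
We choose a specialization point $u$ for $E_1$ at which the ramified primes, and their mutual power residue symbols, are under control. If $(E_1)_u=(E_2)_t$, the point $t$ defines a homomorphism from $\Gk$ to a pro-$\ell$ orbifold fundamental group. We show, one central layer at a time, that it factors through the fundamental group of the punctured $U$-line. Mochizuki's theorem then gives $t=\varphi(u)$. The main difficulty is that a single point $u$ must work for all the layers.

Controlling descents by prime values of linear forms is an idea from \cite{CSS98,HSW14}, used over number fields in \cite{KP24}. Our first layer combines residue symbols with Faltings' theorem, as is done in \cite{BT26}. Descent along the central series of a fundamental group is familiar from Kim's work \cite{Kim05}.

In \S3 we reduce theorems \ref{A}--\ref{C} to a diophantine statement. We prepare its proof in \S4 and \S5 and give it in \S6.

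\section{Basics}

\subsection{Notation}
The ring of integers of $k$ is $O_k$, its absolute Galois group is $\Gk$, and primes of $k$ are finite primes. Two points $a,b$ of $\PP^1(\overline k)$ {\it meet} at $v$ if they have the same reduction at some prime above $v$. For $a,b\in\PP^1(k)$, their intersection multiplicity is $I_v(a,b)$. Specializations $E_t$ are taken only at points $t\in\PP^1(k)$ which are not branch points.

For non constant $\varphi\in k(U)$, the pullback $\varphi^*E$ is the compositum of $E$ and $k(U)$ over $k(T)$, where $T=\varphi(U)$. One has $(\varphi^*E)_u=E_{\varphi(u)}$ whenever $\varphi(u)$ is not a branch point of $E$.

\subsection{Local behaviour of specializations}
The {\it Specialization Inertia Theorem} \cite{Bec91,Leg16} says the following for all primes $v$ outside a finite set depending on $E$. If $t$ meets no branch point at $v$, then $v$ is unramified in $E_t$. If $t$ meets a branch point of ramification index $e$ with multiplicity $I$, then $v$ has ramification index $e/\gcd(e,I)$ in $E_t$.

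The next lemma is a special case of the results of \cite{KLN19}.

\begin{lemma}\label{puiseux}
Let $E/k(T)$ be finite Galois, not necessarily regular, and $b\in\PP^1(\overline k)$. There is a number field $k'$ such that, for all but finitely many primes $q$ totally split in $k'$ and all $t\neq b$ meeting $b$ at $q$, the decomposition group of $E_t/k$ at $q$ lies in a conjugate of an inertia group of $E/k(T)$ at $b$.
\end{lemma}

\begin{proof}
Let $z$ be a local coordinate at $b$ and $e$ the ramification index. The conjugates of a primitive element of $E$ are Laurent series in $z^{1/e}$ with coefficients in a number field $k'$, which we take to contain $b$ and $\mu_e$. By Eisenstein's theorem, for almost all $q$ their coefficients are $q$-integral and the leading coefficients of their differences are $q$-units. They then converge at $z(t)$, to distinct values. The group ${\rm G}_{k_q}$ permutes these values through its action on $z(t)^{1/e}$, hence through the inertia group.
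\end{proof}

\subsection{Rational functions}

\begin{lemma}\label{RH}
Let $\varphi$ have degree $d\geq1$, let $t_1,\dots,t_m$ be distinct points and let $\ell$ be a prime. Denote by $n_j$ the number of points of $\varphi^{-1}(t_j)$ with multiplicity prime to $\ell$. Then $n_j\leq d$ and $\sum_j n_j\geq (m-4)d+4$.
\end{lemma}

\begin{proof}
One has $|\varphi^{-1}(t_j)|\leq n_j+(d-n_j)/2$. The Riemann--Hurwitz formula then gives $\sum_j(d-n_j)/2\leq 2d-2$.
\end{proof}

\subsection{Three quoted theorems}
The first is a consequence of Faltings' theorem.

\begin{theorem}[\cite{DG95}, \cite{Dar97}]\label{DG}
Let $t_1,\dots,t_m\in\PP^1(k)$ be distinct, with $m\geq5$, let $e_1,\dots,e_m\geq2$, and let $S$ be a finite set of primes. Only finitely many $t\in\PP^1(k)$ satisfy $e_j\mid I_v(t,t_j)$ for all $j$ and all $v\notin S$.
\end{theorem}

The second is due to Green, Tao and Ziegler for $k=\Q$ \cite{GT10,GTZ12} and to Kai in general \cite[theorem 1.1]{Kai}.

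\begin{theorem}\label{GTZ}
Let $P_1,\dots,P_r\in O_k[X,Y]$ have degree $1$ and pairwise linearly independent linear parts. Assume that, for each prime $v$, there is a point of $O_k^2$ at which no $P_i$ vanishes modulo $v$. Then there is a point of $O_k^2$ at which all the $P_i$ take prime values.
\end{theorem}

For a smooth geometrically connected $k$-curve $C$, let $\Pi_C$ be its arithmetic fundamental group, with the geometric part replaced by its maximal pro-$\ell$ quotient.

\begin{theorem}[Mochizuki {\cite[theorems A and C]{Moc99}}]\label{moc}
Let $Y$ be a hyperbolic curve over $k$. Consider homomorphisms to $\Pi_Y$ up to conjugation by its geometric part.

\noindent {\rm (1)} Dominant $k$-morphisms $C\to Y$ correspond bijectively to open continuous homomorphisms $\Pi_C\to\Pi_Y$ over $\Gk$.

\noindent {\rm (2)} Distinct points of $Y(k)$ give distinct sections $\Gk\to\Pi_Y$.
\end{theorem}

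\section{A diophantine statement and its applications}

\subsection{Statement}
Assume that $k$ contains the $\ell$-th roots of unity. Fix a set $\bu=\{u_1,\dots,u_r\}\subset O_k$ with $r\geq2$, a finite set $\bt\subset\PP^1(\overline k)$, and distinct points $t_1,\dots,t_{27}\in\bt\cap k$.

Let $\Phi$ be the set of non constant $\varphi\in k(U)$ with this property: for at least $16$ indices $j$, every point of $\varphi^{-1}(t_j)\setminus\bu$ has multiplicity divisible by $\ell$.

The set $\Phi$ is finite. Indeed, over $\overline k$, such a $\varphi$ lifts to a morphism between two curves. The source is the maximal abelian cover of exponent $\ell$ of $\PP^1$ unramified outside $\bu$. The target is the analogous cover for $16$ of the $t_j$, and has genus $\geq 2$. The theorem of de Franchis applies.

\begin{theorem}\label{core}
Let $S$ be a large enough finite set of primes and $S'$ any finite set of primes. There are a point $u\in k\setminus\bu$, as close to $\infty$ as desired at the primes of $S$, and a non empty finite set $Q$ of primes outside $S\cup S'$, with the following properties. At each $q\in Q$, the point $u$ meets a point of $\bu$ with multiplicity $1$. Furthermore, suppose that $t\in\PP^1(k)\setminus\bt$ satisfies:

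\noindent {\rm (a)} $t$ meets a point of $\bt$ at each $q\in Q$,

\noindent {\rm (b)} $\ell\mid I_v(t,t_j)$ for all $j$ and all $v\notin S$ at which $u$ meets no point of $\bu$.

\noindent Then $t=\varphi(u)$ for some $\varphi\in\Phi$.
\end{theorem}

\subsection{Proof of theorem \ref{A}}
Implication (2) $\Rightarrow$ (1) is clear. Assume that (2) fails.

\subsubsection{Under condition {\rm (H1)}}
Let $\bu$ and $\bt$ be the branch point sets of $E_1$ and $E_2$, and $t_1,\dots,t_{27}$ the points given by (H1). We may assume that these are finite. Let $M$ be the compositum of $E_1$ and the fields $\varphi^*E_2$ for $\varphi\in\Phi$. By Hilbert's theorem, $M$ has a specialization with the full Galois group. After a change of variable, it is the specialization at $\infty$, and $\bu\subset O_k$.

Take $S$ so large that the Specialization Inertia Theorem holds outside $S$ for $E_1$ and $E_2$, and that the Frobenius elements of primes of $S$ meet every conjugacy class of ${\rm Gal}(M_\infty/k)$. If $u$ is close enough to $\infty$ at $S$, then $M_u$ has the full group too, by Krasner's lemma and Jordan's theorem. Distinct subfields of $M$ then have distinct specializations at $u$. Hence $F=(E_1)_u$ has group $H$ and differs from $(\varphi^*E_2)_u$ for all $\varphi\in\Phi$.

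Choose $u$ and $Q$ by theorem \ref{core} and suppose that $F=(E_2)_t$. The primes of $Q$ ramify in $F$, which gives (a). The primes considered in (b) are unramified in $F$, which gives (b). So $t=\varphi(u)$ for some $\varphi\in\Phi$, and $F=(\varphi^*E_2)_u$, a contradiction. As $S'$ is arbitrary, we obtain infinitely many distinct fields $F$. Thus (1) fails.

\subsubsection{Under condition {\rm (H2)}}
By the previous case with $\ell=2$, we may assume that $E_2$ has at least $17$ irrational branch points. Let $K$ be the field they generate. They form either at least five Galois orbits, or some orbit of size $\geq5$. A transitive group of degree $d\geq2$ has a proportion at least $1/d$ of elements without fixed point \cite{CC92}. In the first case, average over ${\rm Gal}(K/\Q)$ the total size of the orbits on which an element has no fixed point. In both cases we find a Galois stable set $O$ of at least five branch points and an element $\sigma\in{\rm Gal}(K/\Q)$ fixing no point of $O$.

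As above, arrange that $\bu\subset\Z\cap[-n,n]$, with $n\geq1$, and that $(E_1)_u$ has group $H$ for $u$ close to $\infty$ at a finite set $S$. Enlarge $S$ so that, outside $S$, the Specialization Inertia Theorem holds, $K$ is unramified, and distinct branch points of the same extension do not meet. Let $\delta$ be a high power of $\prod_{p\in S}p$.

The primes with Frobenius conjugate to $\sigma$ have positive upper relative density in some class modulo $\delta$. Every set of primes of positive upper relative density contains arbitrarily long arithmetic progressions \cite[theorem 1.2]{GT08}. So there are $a,b>0$ such that the numbers $a+jb$, $|j|\leq n$, are primes of this kind, as large as we like. Then $\delta\mid b$. The field $F=(E_1)_{a/b}$ has group $H$, and outside $S$ it is ramified exactly at the primes $a-u_ib$.

Suppose that $F=(E_2)_t$. At a prime $a-u_ib$, the point $t$ meets no point of $O$, since a Frobenius element would fix that point. At the other primes outside $S$, it meets the points of $O$ with multiplicities divisible by their ramification indices. Theorem \ref{DG} over $K$ leaves finitely many possibilities for $t$. Since we have infinitely many fields $F$, condition (1) fails. \qed

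\subsection{Proofs of theorems \ref{B} and \ref{C}}
In theorem \ref{B}, let $m\geq27$ and $m'$ be the numbers of branch points of $E$ and $E'$ with ramification index divisible by $\ell$. Theorem \ref{A} gives $E'=\varphi^*E$, and lemma \ref{RH} gives $m'\geq(m-4)\deg\varphi+4\geq m$. So $E'$ also satisfies (H1). By symmetry $m\geq m'$, whence $\deg\varphi=1$.

For theorem \ref{C}, apply theorem \ref{A} to $E_1=k(U)(\sqrt{f})$ and $E_2=k(T)(\sqrt g)$, with $\ell=2$. We get $E_1=\varphi^*E_2$, that is, $f(U)/g(\varphi(U))$ is a square in $k(U)$. \qed

\section{Fundamental groups}

Keep the notation of \S3.1 and fix a set $J\subset\{1,\dots,27\}$ with $m\geq4$ elements.

\subsection{The orbifold group}
Consider the maximal pro-$\ell$ extension of $\overline k(T)$ which is unramified outside $\{t_j\}_{j\in J}$ and has ramification indices dividing $\ell$. Its group is the pro-$\ell$ group
$$\Delta=\langle\, x_j\ (j\in J)\mid x_j^\ell=1,\ \textstyle\prod_j x_j=1\,\rangle,$$
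where the $x_j$ are distinguished inertia generators. Let $\fa$ be the augmentation ideal of $\Lambda=\F_\ell[[\Delta]]$, and set
$$A=\bigoplus_{n\geq0}\fa^n/\fa^{n+1},\qquad \Delta_n=\Delta\cap(1+\fa^n),\qquad L_n=\Delta_n/\Delta_{n+1}\subset A_n.$$
Let $\xi_j\in A_1$ be the class of $x_j-1$. The space $L_1=A_1$ is spanned by the $\xi_j$, with the single relation $\sum\xi_j=0$. The Frattini subgroup $\Delta_2$ is the pro-$\ell$ fundamental group of a projective curve of genus $\geq1$, and of genus $\geq2$ if $m\geq5$. In particular, $\Delta$ is infinite.

The algebra $A$ is the restricted enveloping algebra of $\bigoplus L_n$ \cite[chapter 12]{DDMS}. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the kernel of left multiplication by $\xi_j$ is $\xi_j^{\ell-1}A$.

\begin{lemma}\label{fox}
The algebra $A$ is presented by the generators $\xi_j$ and the relations $\xi_j^\ell=0$, $\sum\xi_j=0$. Its Hilbert series $h$ satisfies $1/h=1+z-m\theta$, where $\theta=(z-z^\ell)/(1-z^\ell)$.
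\end{lemma}

\begin{proof}
We first show that the sequence
\begin{equation}\label{seq}
0\longrightarrow A\xrightarrow{\ a\mapsto(\xi_ja)_j\ }\bigoplus_j\xi_jA\xrightarrow{\ {\rm sum}\ }A_{>0}\longrightarrow0
\end{equation}
is exact. If a homogeneous $a\neq0$ is killed by all the $\xi_j$, then $A_{>0}\,a=0$. But $ya\neq0$ for non zero $y\in L_n$ with $n>\deg a$, by PBW. So the first map is injective.

Number the elements of $J$ from $1$ to $m$. For the free pro-$\ell$ product of the groups $\langle x_j\rangle$, the augmentation ideal is the direct sum of the right ideals generated by the $x_j-1$. Imposing $\prod x_j=1$ gives an exact sequence
$$\Lambda\longrightarrow\bigoplus_j(x_j-1)\Lambda\longrightarrow\fa\longrightarrow0,$$
whose first map is $a\mapsto((x_j-1)x_{j+1}\cdots x_m\,a)_j$. Filter the middle term by the submodules $\bigoplus(x_j-1)\fa^{n-1}$, which map onto $\fa^n$. Its graded module is $\bigoplus\xi_jA$, because the kernel of $\xi_j$ is $\xi_j^{\ell-1}A$. The first map is injective on graded modules, hence strict. So \eqref{seq} is exact.

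As $\xi_jA$ has Hilbert series $\theta h$, we get $h-1=m\theta h-zh$. Finally, let $\tilde A$ be the algebra with the stated presentation, and assume that $\tilde A\to A$ is bijective in degrees $<n$. Then $\tilde A_n$ is a quotient of the degree $n$ part of $(\bigoplus\xi_jA)/A$, which is $A_n$. So the map is bijective in degree $n$.
\end{proof}

For $n\geq1$ and $j\in J$, set
$$K_j=\Big\{\kappa\in A_n:\ \sum_{a=0}^{\ell-1}\xi_j^a\,\kappa\,\xi_j^{\ell-1-a}=0\Big\}.$$
This subspace contains the elements of $A_n$ which commute with $\xi_j$. The point of the next lemma is that its bound does not depend on $n$.

\begin{lemma}\label{forms}
The dual of $A_n$ is spanned by linear forms each of which vanishes on $K_j$ for all but at most $6$ indices $j\in J$.
\end{lemma}

\begin{proof}
Write $J=J_0\sqcup J_1$ with $|J_0|=4$, and let $\mathfrak b$ be the two-sided ideal generated by the $\xi_j$ with $j\in J_1$. By lemma \ref{fox}, $A/\mathfrak b$ is the algebra attached to $J_0$. Lift a homogeneous basis of $(A/\mathfrak b)_{>0}$ to a set $\mathcal M$ of homogeneous elements of $A$. Call {\it word} a product of letters from $\mathcal M\cup\{\xi_j\}_{j\in J_1}$ with no two consecutive letters in $\mathcal M$ and no $\ell$ consecutive equal letters $\xi_j$.

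The graded algebra of $A$ for the $\mathfrak b$-adic filtration is a quotient of the free product of $A/\mathfrak b$ and the algebras $\F_\ell[\xi_j]/(\xi_j^\ell)$, $j\in J_1$. So the words span $A$. Their generating series is the Hilbert series of this free product, whose inverse is $(1+z-4\theta)-(m-4)\theta=1/h$. So the words form a basis of $A$.

Let $w$ be a word of degree $n$ and $\lambda_w$ the corresponding coordinate form. Let $j\in J_1$ be such that $w$ neither begins nor ends with $\xi_j$. For $a<\ell-1$, the element $\xi_j^a\kappa\xi_j^{\ell-1-a}$ is a combination of words ending with $\xi_j$. Hence the coefficient of the word $\xi_j^{\ell-1}w$ in $\sum_a\xi_j^a\kappa\xi_j^{\ell-1-a}$ is $\lambda_w(\kappa)$. Thus $\lambda_w$ vanishes on $K_j$. We have excluded at most $4+2$ indices.
\end{proof}

\subsection{Arithmetic fundamental groups}
Fix $t_*\in k\setminus\bt$. Assume that $S$ contains the primes above $\ell$, that the ring $R$ of $S$-integers is principal and contains $t_*$ and the $t_j$, and that the differences $u_i-u_{i'}$, $t_j-t_{j'}$, $t_*-t_j$ of distinct points are units of $R$. This is what ``large enough'' means in theorem \ref{core}.

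Let $\Gamma$ and $\cG$ be the maximal pro-$\ell$ quotients of the fundamental groups of ${\rm Spec}\,R$ and of $\cU=\PP^1_R\setminus\bu$. Let $\gamma_i\in\cG$ be a distinguished inertia generator at $u_i$. Set $y_i=(U-u_i)/(U-u_1)$ for $i\geq2$, and $y_1=1/y_2$. Since ${\rm Pic}\,\cU=0$, Kummer theory identifies $\Hom(\cG,\F_\ell)$ with the finite group generated by $R^\times$ and the $y_i$ modulo $\ell$-th powers.

The point $t_*$ gives an action of $\Gk$ on $\Delta$. By the theory of tame specialization \cite[XIII]{SGA1}, it is unramified outside $S$, and the covers defined by $\Delta$ extend to \'etale covers of the complement of the $t_j$ in $\PP^1_R$. The action is trivial on $L_1$, because the $t_j$ are rational and $\mu_\ell\subset k$. So it factors through $\Gamma$. Put $\Pi=\Delta\rtimes\Gamma$. This group acts trivially on $A$, so $L_n$ is central in $\Pi/\Delta_{n+1}$.

Rational points $t\notin\bt$ and $u\notin\bu$ give homomorphisms over $\Gamma$
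$$s_t:\Gk\to\Pi,\qquad s_u:\Gk\to\cG,$$
for which we fix representatives. For $v\notin S$, let $\tau_v$ be the distinguished generator of the pro-$\ell$ inertia at a prime above $v$. Abhyankar's lemma gives:

\smallskip
\noindent $(*)$ {\it $s_t(\tau_v)$ is conjugate to $x_j^{I_v(t,t_j)}$ if $t$ meets $t_j$ at $v$ for some $j\in J$, and is trivial otherwise. Likewise, $s_u(\tau_v)$ is conjugate to $\gamma_i^{I_v(u,u_i)}$ if $u$ meets $u_i$ at $v$, and is trivial if $u$ meets no point of $\bu$.}

\subsection{Homomorphisms from $\cG$}
Let $\cH_n$ be the set of continuous homomorphisms $\cG\to\Pi/\Delta_n$ over $\Gamma$, and $\cH_\infty$ the inverse limit of these sets. The set $\cH_1$ has one element, and two lifts to $\cH_{n+1}$ of an element of $\cH_n$ differ by an element of $\Hom(\cG,L_n)$. So each $\cH_n$ is finite. By compactness we can fix an integer $N\geq3$ such that, for every $J$,
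\begin{equation}\label{N}
\cH_N\text{ and }\cH_\infty\text{ have the same image in }\cH_2.
\end{equation}
For $\rho\in\cH_n$ with $2\leq n\leq\infty$, and $j\in J$, set
$$D_j(\rho)=\{i:\text{the image of }\rho(\gamma_i)\text{ in }L_1\text{ lies in }\F_\ell^\times\xi_j\}.$$
These sets are disjoint. Call $\rho$ {\it dominant} if none of them is empty.

\begin{proposition}\label{anab}
Assume that $m\geq16$ and that $\rho\in\cH_\infty$ is dominant. There is $\varphi\in\Phi$ such that:

\noindent {\rm (1)} for $j\in J$, the points of $\varphi^{-1}(t_j)$ with multiplicity prime to $\ell$ are the $u_i$ with $i\in D_j(\rho)$,

\noindent {\rm (2)} if $s_t=\rho\circ s_u$, then $t=\varphi(u)$.
\end{proposition}

\begin{proof}
The $\rho(\gamma_i)$ generate the Frattini quotient of $\Delta$. So $\rho$ induces a homomorphism $\Pi_{\cU_k}\to\Delta\rtimes\Gk$ which is surjective on the geometric parts. The subgroup $\Delta_2\rtimes\Gk$ is $\Pi_Y$, for a cover $Y\to\PP^1$ of group $L_1$ and genus $\geq2$. Its preimage is $\Pi_C$, for a geometrically connected \'etale cover $C\to\cU_k$ of group $L_1$.

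By theorem \ref{moc}(1), the map $\Pi_C\to\Pi_Y$ comes from a dominant morphism $\psi:C\to Y$. For $g\in L_1$, the morphisms $\psi\circ g$ and $g\circ\psi$ induce the same class of homomorphisms, so they are equal. Therefore $\psi$ descends to a non constant $\varphi\in k(U)$, and $C$ is birationally the pullback of $Y$ along $\varphi$. Comparing local monodromies gives (1), and hence $\varphi\in\Phi$.

Suppose that $s_t=\rho\circ s_u$. Over the finite extension of $k$ defined by $s_t^{-1}(\Delta_2\rtimes\Gamma)$, the maps $s_t$ and $s_u$ are the sections of a point $P$ of $Y$ above $t$ and of a point $P'$ of $C$ above $u$. The points $P$ and $\psi(P')$ have the same section. They are equal by theorem \ref{moc}(2), which gives (2).
\end{proof}

\section{Choice of the specialization point}

\subsection{A matrix}
The following lemma is proved by the Gilbert--Varshamov argument from coding theory.

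\begin{lemma}\label{code}
Let $Z$ be a finite set and $Q=Q_1\sqcup\dots\sqcup Q_r$, where the $Q_i$ have the same size $M$. If $M$ is large, there is a $Q\times(Q\sqcup Z)$ matrix $c$ over $\F_\ell$, symmetric with zero diagonal on $Q\times Q$, such that no non zero vector $\nu\in\F_\ell^{Q\sqcup Z}$ satisfies either of the following conditions.

\noindent {\rm (i)} For some $X\subset Q$ with $|X|\leq|Q|/6$, the vector $\nu$ is constant on each $Q_i\setminus X$, and $c\nu$ vanishes on $Q\setminus X$.

\noindent {\rm (ii)} For some $D,D'\subset\{1,\dots,r\}$ with $|D|<|D'|$, the vector $\nu$ is constant on each $Q_i$ with $i\notin D$, and $c\nu$ vanishes on each $Q_i$ with $i\in D'$.
\end{lemma}

\begin{proof}
Choose $c$ uniformly at random. Fix $\nu\neq0$ and an index $q_0$ with $\nu_{q_0}\neq0$. If we fix all entries outside the row and column $q_0$, the values $(c\nu)_q$ for $q\neq q_0$ are independent and uniform. So $c\nu$ vanishes on a given set of size $s$ with probability at most $\ell^{1-s}$.

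There are at most $2^{\eta|Q|}$ sets $X$, where $\eta=0.650\ldots<2/3$ is the binary entropy of $1/6$. The expected number of pairs $(X,\nu)$ as in (i) is thus at most
$$2^{\eta|Q|}\cdot\ell^{|Q|/6+r+|Z|}\cdot\ell^{1-5|Q|/6}.$$
For (ii) the corresponding bound is $4^r\ell^{r+|Z|+1-M}$. Both bounds tend to $0$.
\end{proof}

\subsection{Auxiliary primes}
Fix a primitive $\ell$-th root of unity in $k$. We write Kummer characters and $\ell$-th power residue symbols additively, with values in $\F_\ell$.

For each $J$, let $\overline\Pi$ be the finite group $(\Delta/\Delta_N)\rtimes\overline\Gamma$, where $\overline\Gamma$ is the image of $\Gamma$ in ${\rm Aut}(\Delta/\Delta_N)$. Let $\overline\cG$ be a finite quotient of $\cG$ through which factor all elements of $\Hom(\cG,\F_\ell)$, and all maps $\cG\to\overline\Pi/\Delta_n$ induced by elements of $\cH_n$, for $n\leq N$ and all $J$. Let $\mathfrak f$ be a power of $\ell$ such that elements $\equiv1\bmod\mathfrak f$ are $\ell$-th powers at the primes above $\ell$.

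Choose a finite Galois extension $k'/k$ containing:

\noindent - $\mu_{\ell^2}$, the $\ell$-th roots of $R^\times$, and the ray class field modulo $\mathfrak f\infty$,

\noindent - the points $b\in\bt$ and the $\ell$-th roots of all $(b-t_j)/(b-t_{j'})$ with $b\neq t_j,t_{j'}$,

\noindent - the fields given by lemma \ref{puiseux} for each cover of group $\overline\Pi$ at each $b\in\bt$, and for the cover of group $\overline\cG$ at each $u_i$.

Let $\mathcal T$ be the set of $t\in\PP^1(k)\setminus\bt$ such that, for five indices $j$, one has $\ell\mid I_v(t,t_j)$ for all $v\notin S$. It is finite by theorem \ref{DG}. Add to $S'$ the primes at which a point of $\mathcal T$ meets a point of $\bt$, and the exceptional primes in the above uses of lemma \ref{puiseux}.

Choose disjoint finite sets $Q_1^*,\dots,Q_r^*$ of primes outside $S$ and unramified in $k'$. We require that the Frobenius elements of each $Q_i^*$ generate the Galois group of $k((R^\times)^{1/\ell})/k$, and that the product of the primes of $Q_i^*$ be principal. For $q\in Q^*=\bigcup Q_i^*$, let $\pi_q$ generate $qR$.

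Take $c$ as in lemma \ref{code}, with $Z=Q^*\sqcup\{0\}$. We now realize the indices $q\in Q$ as primes outside $S\cup S'\cup Q^*$, totally split in $k'$. Such a prime has a totally positive generator $\pi_q\equiv1\bmod\mathfrak f$. We require
\begin{equation}\label{symb}
\Big(\frac{\pi_{q'}}{q}\Big)=c_{qq'}\qquad(q\in Q,\ q'\in Q\cup Q^*,\ q'\neq q).
\end{equation}
Choose these primes one at a time. The field $k'$ and the fields $k(\pi_{q'}^{1/\ell})$, for the $q'$ already chosen, are linearly disjoint, since only $k(\pi_{q'}^{1/\ell})$ ramifies at $q'$. So the Chebotarev theorem gives \eqref{symb} when $q'$ precedes $q$. The other cases follow from the reciprocity law and the symmetry of $c$.

\subsection{The point $u$}
For $q\in Q_i\cup Q_i^*$, choose a primitive pair $(a_q,b_q)$ of $q$-adic integers with $y_i(a_q/b_q)=\pi_q$. Then $a_q-u_ib_q$ has valuation $1$, and the other $a_q-u_{i'}b_q$ are units. Let $d_i\in O_k$ generate the product of the primes of $Q_i\cup Q_i^*$. For $q\in Q$, scale $(a_q,b_q)$ by a unit so that $(a_q-u_1b_q)/d_1$ has residue symbol $c_{q0}$.

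Choose $(a_0,b_0)\in O_k^2$ congruent to $(a_q,b_q)$ modulo $q^2$ for all $q\in Q\cup Q^*$, and to $(1,0)$ modulo a high power of each prime of $S$. Let $\delta$ generate a power of the product of these moduli. The polynomials
$$P_i=\big((a_0+\delta X)-u_i(b_0+\delta Y)\big)/d_i$$
have coefficients in $O_k$, and their values are units at the primes dividing $\delta$. At any other prime, they are all units when $(a_0+\delta X,b_0+\delta Y)\equiv(1,0)$. Theorem \ref{GTZ} gives $(a,b)\equiv(a_0,b_0)\bmod\delta$ such that each $\beta_i=(a-u_ib)/d_i$ is a prime element.

Set $u=a/b$. This point is close to $\infty$ at $S$, and $I_q(u,u_i)=1$ for $q\in Q_i\cup Q_i^*$. The set $\Sigma=S\cup Q\cup Q^*\cup\{(\beta_1),\dots,(\beta_r)\}$ contains all primes at which $u$ meets a point of $\bu$.

Let $q\in Q_i$. By lemma \ref{puiseux} and $(*)$, the decomposition group and the inertia group at $q$ have the same image in $\overline\cG$. So we can fix a lift $\sigma_q$ of the Frobenius such that
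\begin{equation}\label{frob}
s_u(\sigma_q)\text{ is trivial in }\overline\cG.
\end{equation}
Call a character of $\Gk$ {\it geometric} if it is the composite of $s_u$ and a character of $\cG$.

\begin{lemma}\label{crit}
Let $w\in\Hom(\Gk,\F_\ell)$ be unramified at the primes outside $\Sigma$. Then $w$ is geometric if one of the following conditions holds.

\noindent {\rm (i)} One has $w(\tau_q)=w(\sigma_q)=0$ for at least $5/6$ of the primes $q\in Q$.

\noindent {\rm (ii)} For some $D,D'\subset\{1,\dots,r\}$ with $|D|<|D'|$, the value $w(\tau_q)$ is constant on each $Q_i$ with $i\notin D$, and $w(\sigma_q)=0$ on each $Q_i$ with $i\in D'$.
\end{lemma}

\begin{proof}
View $w$ in $k^\times/k^{\times\ell}$. As $R$ is principal and $\beta_i/\beta_1=y_i(u)d_1/d_i$ for $i\geq2$, we can write
$$w=w_0\cdot\beta_1^{\nu_0}\prod_{q\in Q\cup Q^*}\pi_q^{\nu_q}$$
with $w_0$ geometric. For $q\in Q_i$, one has $w(\tau_q)=w_0(\tau_q)+\nu_q$, and $w_0(\tau_q)$ depends only on $i$. By \eqref{frob}, geometric characters vanish on $\sigma_q$. So does the character of $\pi_q$, because $y_i(u)/\pi_q\equiv1\bmod q$. With \eqref{symb} and the choice of $\beta_1$, this gives $w(\sigma_q)=(c\nu)_q$. Lemma \ref{code} yields $\nu=0$.
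\end{proof}

\begin{lemma}\label{H2}
The map $s_u^*:H^2(\cG,\F_\ell)\to H^2(\Gk,\F_\ell)$ is injective. The classes in its image are locally trivial at each $q\in Q$.
\end{lemma}

\begin{proof}
The group $H^2(\cG,\F_\ell)$ injects into $H^2_{\text{\'et}}(\cU,\mu_\ell)$. The scheme $\cU$ is an affine line over $R$ minus the disjoint sections $u_2,\dots,u_r$. By the Gysin sequence and ${\rm Pic}\,R=0$, every class has the form
$$\alpha=\alpha_0+\sum_{i\geq2}(\epsilon_i,y_i),\qquad\alpha_0\in{\rm Br}(R)[\ell],\quad\epsilon_i\in R^\times.$$
At $q\in Q$, the class $\alpha_0$ is trivial and the $\epsilon_i$ are $\ell$-th powers, so $\alpha(u)$ is trivial. At $q\in Q_i^*$ with $i\geq2$, the invariant of $\alpha(u)$ vanishes if and only if $\epsilon_i$ is an $\ell$-th power modulo $q$. So, if $\alpha(u)=0$, every $\epsilon_i$ is an $\ell$-th power, by the choice of $Q_i^*$. Then $\alpha_0=0$ too.
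\end{proof}

\section{Proof of theorem \ref{core}}

Let $u$ and $Q$ be as in \S5, and let $t$ satisfy (a) and (b). We choose a set $J$ and construct compatible elements $\rho_n\in\cH_n$ such that
\begin{equation}\label{ind}
s_t\equiv\rho_n\circ s_u\pmod{\Delta_n}.
\end{equation}
By (b) and $(*)$, the maps $s_t$ and $s_u$ are unramified outside $\Sigma$, whatever $J$ is.

\subsection{The first layer}
Let $Q^j$ be the set of $q\in Q$ at which $t$ meets $t_j$. These $27$ sets are disjoint. Fix $j_0$ with $|Q^{j_0}|\leq|Q|/27$. Call $j$ {\it light} if $|Q^j|\leq|Q|/8$, and {\it active} if $\ell\nmid I_v(t,t_j)$ for some $v\notin S$. At most $7$ indices are not light. By (a) and the choice of $S'$, one has $t\notin\mathcal T$, so at most $4$ indices are not active. Let $J$ be the set of light active indices. Then $m=|J|\geq16$.

For $j\in J$, the class of $w_j=(t-t_j)/(t-t_{j_0})$ is unramified outside $\Sigma$. At $q\in Q\setminus(Q^j\cup Q^{j_0})$, the point $t$ meets some other $b\in\bt$. Then $w_j$ is a unit congruent to $(b-t_j)/(b-t_{j_0})$, hence an $\ell$-th power in $k_q$. As $1/8+1/27<1/6$, lemma \ref{crit}(i) shows that $w_j$ is geometric.

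Now $\Pi/\Delta_2=L_1\times\Gamma$. The $L_1$-component of $s_t$ has as coordinates the characters of the $w_j/w_{j'}$, multiplied by elements of $R^\times$. So \eqref{ind} holds for some $\rho_2\in\cH_2$. Put $D_j=D_j(\rho_2)$. Each $j\in J$ is active, so $(*)$ shows that $D_j\neq\emptyset$. Thus $\rho_2$ is dominant.

We record two facts on a prime $q\in Q_i$.

\smallskip
\noindent (F1) {\it One has $s_t(\tau_q)^\ell=1$. If $i\in D_j$, the image of $s_t(\tau_q)$ in $L_1$ is a non zero multiple of $\xi_j$. If $i$ is in no $D_j$, then $s_t(\tau_q)=1$.}

\smallskip
\noindent (F2) {\it The image of $s_t(\sigma_q)$ in $\overline\Pi$ is trivial.}

\smallskip
\noindent The first follows from $(*)$ and \eqref{ind}, since $\langle x_j\rangle\cap\Delta_2=1$. For the second, by (a) and lemma \ref{puiseux}, this image lies in a conjugate of some $\langle x_j\rangle$. By \eqref{frob} and \eqref{ind}, it is trivial modulo $\Delta_2$. Hence it is trivial.

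\subsection{The inductive step}
Let $n\geq2$ and assume that $\rho_n$ satisfies \eqref{ind}. The obstruction to lifting $\rho_n$ to $\cH_{n+1}$ lies in $H^2(\cG,L_n)$. Its pullback along $s_u$ vanishes, because $s_t$ is a lift. By lemma \ref{H2}, $\rho_n$ has a lift $\rho'\in\cH_{n+1}$. Then
$$s_t\equiv\chi\cdot(\rho'\circ s_u)\pmod{\Delta_{n+1}}$$
for some $\chi\in\Hom(\Gk,L_n)$ unramified outside $\Sigma$. If $\chi=\chi_0\circ s_u$ with $\chi_0\in\Hom(\cG,L_n)$, we can take $\rho_{n+1}=\chi_0\rho'$. By lemma \ref{forms}, it therefore suffices to prove the following.

\smallskip
\noindent $(**)$ {\it Let $\lambda$ be a linear form on $A_n$ which vanishes on $K_j$ for all $j\in J\setminus J'$, where $J'\subset J$ and $|J'|\leq6$. Then $\lambda\chi$ is geometric.}

\subsubsection{Values on inertia}\label{inertia}
We show that $\lambda\chi(\tau_q)$ is constant on $Q_i$, unless $i\in\bigcup_{j\in J'}D_j$.

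Let $q\in Q_i$. As $s_u(\tau_q)$ is conjugate to $\gamma_i$ and $L_n$ is central, some conjugate $g_q$ of $s_t(\tau_q)$ satisfies $g_q\equiv\chi(\tau_q)\rho'(\gamma_i)\bmod\Delta_{n+1}$. If $i$ is in no $D_j$, then $g_q=1$ by (F1), so $\chi(\tau_q)$ is constant on $Q_i$.

Let $i\in D_j$ and $q,q'\in Q_i$. Write $g_{q'}=1+x$ and $g_q=1+x+y$ in $\Lambda$. Then $x$ has leading term a non zero multiple of $\xi_j$, and $y\in\fa^n$ has class $\kappa=\chi(\tau_q)-\chi(\tau_{q'})$ in $A_n$. By (F1), $x^\ell=(x+y)^\ell=0$. In the expansion of $(x+y)^\ell$, the terms with at least two factors $y$ lie in $\fa^{2n+\ell-2}\subset\fa^{n+\ell}$. The terms with one factor $y$ then give $\kappa\in K_j$. So $\lambda(\kappa)=0$ if $j\notin J'$.

\subsubsection{The layers $n<N$}
By (F2) and \eqref{frob}, both $s_t(\sigma_q)$ and $\rho'(s_u(\sigma_q))$ are trivial in $\overline\Pi/\Delta_{n+1}$. So $\chi(\sigma_q)=0$ for all $q\in Q$. Apply lemma \ref{crit}(ii) with $D=\bigcup_{j\in J'}D_j$ and $D'=\{1,\dots,r\}$. One has $|D|<r$, since $D_j\neq\emptyset$ for $j\in J\setminus J'$. This proves $(**)$ for $n<N$.

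\subsubsection{The layers $n\geq N$}
At this stage $\rho_2$ has been lifted to $\cH_N$. By \eqref{N}, it is the reduction of an element of $\cH_\infty$, which is dominant. Proposition \ref{anab}(1) and lemma \ref{RH} give an integer $d\geq1$ such that $|D_j|\leq d$ for all $j$ and $\sum_j|D_j|\geq12d+4$. Set
$$D=\bigcup_{j\in J'}D_j,\qquad D'=\bigcup_{j\in J\setminus J'}D_j.$$
Then $|D|\leq6d<|D'|$. By lemma \ref{crit}(ii) and \S\ref{inertia}, it remains to show that $\chi(\sigma_q)\in K_j$ for $q\in Q_i$ and $i\in D_j$.

The obstruction to lifting $\rho'$ to $\cH_{n+2}$ lies in $H^2(\cG,L_{n+1})$. By lemma \ref{H2}, it vanishes on the decomposition group at $q$. So the restriction of $\rho'\circ s_u$ to this group lifts to a homomorphism $\tilde\rho$ with values in $\Pi/\Delta_{n+2}$. Work in this quotient, and write
$$g=s_t(\tau_q),\qquad f=s_t(\sigma_q),\qquad\tilde\rho(\tau_q)=a'g,\qquad\tilde\rho(\sigma_q)=af.$$
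Here $a$ and $a'$ lie in the abelian group $\Delta_n/\Delta_{n+2}$, and $a$ has class $-\chi(\sigma_q)$ in $L_n$.

One has $g^\ell=1$. As $a'$ is central of order dividing $\ell$ modulo $\Delta_{n+1}$, it follows that $(a'g)^\ell\in\Delta_{n+1}$ and $(a'g)^{\ell^2}=1$. The norm ${\rm N}q$ is $\equiv1\bmod\ell^2$, because $\mu_{\ell^2}\subset k'$. The tame relation $\sigma_q\tau_q\sigma_q^{-1}=\tau_q^{{\rm N}q}$ thus shows that $f$ commutes with $g$, and that $af$ commutes with $a'g$.

By (F2) and $N\geq3$, the element $f$ acts trivially on $\Delta/\Delta_3$, hence on $\fa/\fa^3$, hence on $\fa^n/\fa^{n+2}$. So $f$ commutes with $a'$. The equality $af\cdot a'g=a'g\cdot af$ now reduces to $a=gag^{-1}$. In $A_{n+1}$, this says that $\chi(\sigma_q)$ commutes with $\xi_j$. Hence $\chi(\sigma_q)\in K_j$, and $(**)$ holds for all $n$.

\subsection{Conclusion}
The $\rho_n$ define a dominant element $\rho\in\cH_\infty$ with $s_t=\rho\circ s_u$. By proposition \ref{anab}(2), $t=\varphi(u)$ for some $\varphi\in\Phi$. \qed

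\end{document}
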